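# Arbitrarily many messengers with a bounded effective messenger number in low-scale gauge mediation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Sato, Yanagida and Yonekura showed that a conformal hidden sector can keep the effective messenger number $N^{\rm eff}_{\rm mess}$ below five for up to nine messengers. We construct renormalizable models in which $N^{\rm eff}_{\rm mess}<5$ for an arbitrarily large number of messengers. The messengers are spread along a chain of hidden $SU(5)$ groups, joined to the standard model by chiral link fields with Yukawa couplings. We show that the fixed-point conditions have a solution with $N^{\rm eff}_{\rm mess}<39/8$ for chains of every length. The messengers do not confine, and their coupling to supersymmetry breaking is not suppressed. The remaining cost is a finite threshold correction, which we compute. With the measured gauge couplings, a next-to-leading-order estimate admits ten ${\bf 5}+{\bf 5}^*$ messengers at $10^3$ TeV. It admits seventeen in a trinified version, where $N^{\rm eff}_{\rm mess}<23/8$.

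## 1 Introduction

A gravitino lighter than about 10 eV is harmless in cosmology [1]. Gauge mediation gives such a gravitino when the messenger masses are around $10^2$–$10^3$ TeV. Each ${\bf 5}+{\bf 5}^*$ pair of this mass lowers $8\pi^2/g^2$ at the GUT scale by about 24, and five pairs are already at the edge of perturbative unification [2]. The bound on the number of messengers $N_{\rm mess}$ also limits the superparticle masses that can be reached [3].

Several ways around this bound are known. Abel and Khoze [4] used Seiberg duality to replace nine magnetic flavors by five electric ones. Ibe, Nakayama and Yanagida [5] charged the messengers under a separate $SU(5)$, which is Higgsed together with the standard-model (SM) group to a diagonal subgroup. Their link fields themselves contribute more than five to the SM $\beta$ functions. Sato, Yanagida and Yonekura [6] gave the messengers a positive anomalous dimension at a conformal fixed point, and obtained $N^{\rm eff}_{\rm mess}<5$ for $N_{\rm mess}\le9$. We know of no larger $N_{\rm mess}$ for which this inequality has been obtained.

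In this paper we show that $N^{\rm eff}_{\rm mess}<5$ puts no upper bound on $N_{\rm mess}$. We apply the Yukawa mechanism of Ref. [6] to a link field instead of the messengers. The resulting link can be repeated any number of times, and each repetition makes room for four more messengers.

Chains of gauge groups are familiar from deconstructed gaugino mediation [7,8]. Each of our links has the superpotential of magnetic SQCD [9], and it generates a positive anomalous dimension as in the Nelson–Strassler mechanism [10]. What is new is the fixed point of the whole chain and a bound on $N^{\rm eff}_{\rm mess}$ that is independent of its length.

## 2 Removing the bound on $N_{\rm mess}$

We write $x=8\pi^2/g^2$ for any gauge coupling. The NSVZ $\beta$ function [11] reads

$$
\frac{d}{d\log\mu}\left[x-t(A)\log x\right]=3t(A)-\sum_f(1-\gamma_f)\,t(f). \tag{1}
$$

Here $t$ is the Dynkin index, $A$ is the adjoint representation, and a chiral field $f$ has dimension $1+\gamma_f/2$. Following Ref. [6], we define

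$$
N^{\rm eff}_{\rm mess}=\sum_{f\notin{\rm MSSM}}(1-\gamma_f)\,t_{\rm GUT}(f). \tag{2}
$$

By $N_{\rm mess}$ we mean the number of ${\bf 5}+{\bf 5}^*$ pairs that get their mass from the SUSY-breaking spurion.

Let us first see what limits the models of Ref. [6]. There the messengers $Q$ couple to a hidden adjoint field of anomalous dimension $-2\gamma_Q$. The unitarity bound on the square of this field gives $\gamma_Q\le1/2$. Hence $N_{\rm mess}\le2N^{\rm eff}_{\rm mess}$, and nine is the largest possible value.

There is also a price. If the theory is conformal between $M_*$ and $m_*$, the spurion coupling is reduced to

$$
h(m_*)=h(M_*)\left(\frac{m_*}{M_*}\right)^{1-N^{\rm eff}_{\rm mess}/N_{\rm mess}}. \tag{3}
$$

For $N_{\rm mess}=9$ and ten decades of running, the factor is below $4\times10^{-5}$. The lower bound on the gravitino mass grows as its inverse. Making $\gamma_Q$ still larger would only worsen this.

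We now describe our models. The SM group is embedded in $SU(K)_0$, and the hidden gauge group is $SU(K)_1\times\cdots\times SU(K)_\ell$. The case of $SU(5)_{\rm GUT}$ is $K=5$. We keep $K$ general because $1/K$ controls perturbation theory, and because $K=3$ is used in Section 3.3. The MSSM fields are hidden singlets. For each $i=1,\dots,\ell$ we introduce the following chiral fields.

| field | $SU(K)_{i-1}$ | $SU(K)_i$ | copies |
|---|---|---|---|
| $\Phi_i$ | ${\bf K}$ | ${\bf K}^*$ | 1 |
| $D_i$ | ${\bf K}^*$ | ${\bf 1}$ | $K$ |
| $P_i$ | ${\bf 1}$ | ${\bf K}$ | $K$ |
| $Q_i,\ \tilde Q_i$ | ${\bf 1}$ | ${\bf K},\ {\bf K}^*$ | $n_i$ |
| $S_i$ | ${\bf 1}$ | ${\bf 1}$ | traceless $n_i\times n_i$ |

Every gauge factor has as many fundamentals as antifundamentals, so there are no gauge anomalies. The superpotential is

$$
W=\sum_i\left[\lambda_i\,{\rm tr}(D_i\Phi_iP_i)+\kappa_i\,{\rm tr}(S_i\tilde Q_iQ_i)\right]. \tag{4}
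$$

The one-loop coefficients of the hidden gauge couplings are $b_i=K-n_i$ for $i<\ell$, and $b_\ell=2K-n_\ell$.

The configuration $\langle\Phi_i\rangle=v_i{\bf 1}$ is $F$-flat and $D$-flat, and it leaves a diagonal SM group unbroken. The traceless parts of the $\Phi_i$ are eaten, while $D_i$ and $P_i$ pair up with mass $\lambda_iv_i$. The only new charged fields that remain light are the $Q_i$ and $\tilde Q_i$. They form

$$
N_{\rm mess}=\sum_in_i
$$

pairs of ${\bf K}+{\bf K}^*$ of the diagonal group, and they are the messengers.

Above the Higgsing scale, only $\Phi_1$ and $D_1$ carry SM charges. At a fixed point $\gamma_{\Phi_i}+\gamma_{D_i}+\gamma_{P_i}=0$, and therefore

$$
N^{\rm eff}_{\rm mess}=\frac K2\left(2-\gamma_{\Phi_1}-\gamma_{D_1}\right)=K\left(1+\frac{\gamma_{P_1}}2\right). \tag{5}
$$

The sign of $\gamma_{P_1}$ can be seen at one loop. Let $c_i=(K^2-1)/(Kx_i)$ and $y_i=K\lambda_i^2/8\pi^2$. Neglecting the SM couplings amounts to setting $c_0=0$. Then

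$$
\gamma_{\Phi_i}\simeq y_i-c_{i-1}-c_i,\qquad\gamma_{D_i}\simeq y_i-c_{i-1},\qquad\gamma_{P_i}\simeq y_i-c_i. \tag{6}
$$

Setting the sum to zero gives $\gamma_{P_1}\simeq-c_1/3$. So $N^{\rm eff}_{\rm mess}<K$ as long as the first site remains interacting, however many sites follow it.

It remains to show that a chain of any length has a suitable fixed point. Take

$$
n_1=\cdots=n_{\ell-1}=K-1,\qquad n_\ell=2K-1, \tag{7}
$$

so that every $b_i=1$. In Appendix B we prove the following.

> For every $K\ge3$ and $\ell\ge1$, the fixed-point conditions together with $a$-maximization have exactly one solution with all $\gamma_f<1$. At this solution the Lagrange multipliers of all gauge and Yukawa couplings are positive. All anomalous dimensions are $O(1/K)$, uniformly in $\ell$, and all gauge-invariant chiral operators satisfy the unitarity bound strictly. Moreover,
> $$N_{\rm mess}=(K-1)\ell+K,\qquad N^{\rm eff}_{\rm mess}<K-\tfrac18. \tag{8}$$

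At large $K$ the solution is an infrared-stable fixed point under perturbative control. For $K=3$ and $5$ we infer the existence of the conformal theory from asymptotic freedom and the unitarity bounds, which is the criterion of Ref. [6]. As in that paper, we assume that the theory stays near the fixed point from the GUT scale down to its mass thresholds.

For $K=5$, Eq. (8) gives $N_{\rm mess}=9,13,17,\dots$ with $N^{\rm eff}_{\rm mess}<39/8$. Intermediate values follow by giving supersymmetric masses to the surplus flavors. Table 1 lists some solutions, including two with smaller $n_i$ and stronger couplings.

| $K$ | $(n_i)$ | $(c_i)$ | $N_{\rm mess}$ | $N^{\rm eff}_{\rm mess}$ |
|---|---|---|---|---|
| 5 | (9) | 0.263 | 9 | 4.77 |
| 5 | (4, 9) | 0.254, 0.324 | 13 | 4.78 |
| 5 | (4, …, 4, 9), large $\ell$ | $c_1=0.248$, interior 0.305 | $4\ell+5$ | 4.78 |
| 5 | (2, 8) | 0.739, 0.696 | 10 | 4.28 |
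| 5 | (3, 8) | 0.512, 0.634 | 11 | 4.53 |
| 3 | (2, 2, 2, 2, 2, 2, 5) | 0.403, 0.480, 0.496, 0.500, 0.502, 0.510, 0.549 | 17 | 2.78 |

**Table 1:** Solutions of the exact fixed-point conditions. Here $c_i$ is the Lagrange multiplier of Appendix B, which reduces to the $c_i$ of Eq. (6) at weak coupling.

## 3 Applications to low-scale gauge mediation models

We first couple the chain to SUSY breaking. We then ask how long a chain the measured SM couplings allow.

### 3.1 Minimal gauge mediation

We add

$$
W\supset\sum_i\left[h_iX\,{\rm tr}\,\tilde Q_iQ_i+\tfrac12m_S\,{\rm tr}\,S_i^2\right],\qquad X=\langle X\rangle+\theta^2F. \tag{9}
$$

For simplicity the messengers have a common physical mass $M$, and $m_S\sim M$. We also take $g_iv_i=m_V$ for all $i$.

Let $\Lambda_0$ and $\Lambda_{\rm low}$ be the holomorphic scales of an SM gauge factor above and below all these thresholds. Let $b_0$ be its one-loop coefficient above them. Appendix A gives the exact relation

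$$
\Lambda_{\rm low}^{b_0+K}=\Lambda_0^{b_0}\prod_i\frac{\Lambda_i^{b_i}\lambda_i^K(h_iX)^{n_i}}{\det\Phi_i}. \tag{10}
$$

The $v_i$ can be fixed supersymmetrically and independently of $X$, as also shown there. Analytic continuation in $X$ [12] then gives the gaugino masses at leading order in $F$:

$$
M_a=N_{\rm mess}\frac{\alpha_a}{4\pi}\frac F{\langle X\rangle}. \tag{11}
$$

Every messenger thus contributes in full. If $M$ is well below the massive vector multiplets, the sfermion masses are those of minimal gauge mediation. Otherwise they are partly screened [8].

Our messengers have $\gamma_{Q_i}<0$, so the $h_i$ grow toward the infrared and the suppression (3) is absent. If $X$ is an elementary field, it leaves the fixed point undisturbed provided $K\sum_in_ih_i^2\ll8\pi^2$. This limit does not depend on the GUT scale.

### 3.2 Unification in $SU(5)$

The inequality $N^{\rm eff}_{\rm mess}<5$ controls the large logarithm, but there is also a finite threshold. At leading order in the SM couplings, all three $x_a(M_{\rm GUT})$ are lowered from their MSSM values by the same amount:

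$$
\Delta x=N^{\rm eff}_{\rm mess}\log\frac{M_{\rm GUT}}{m_V}+N_{\rm mess}\log\frac{m_V}M+\Theta. \tag{12}
$$

Appendices A and B give, to next-to-leading order in the hidden couplings,

$$
\Theta=\sum_i\left[x_i+\frac K2\log\frac K{x_iy_i}\right],\qquad x_i=\frac{K^2-1}{Kc_i}+\frac{b_i}2. \tag{13}
$$

The neglected terms are of order $K\sum_ic_i$. For ordinary messengers one would have $\Delta x=N_{\rm mess}\log(M_{\rm GUT}/M)$ instead.

An interior site of the $K=5$ chain (7) adds 15.6 to $\Theta$. This is about 3.9 per messenger, compared with 24 for an ordinary messenger. Since $\Theta$ grows with $\ell$, the measured couplings still allow only finitely many messengers.

To estimate how many, we take $M=m_V=10^3$ TeV and superparticles at 10 TeV. We require $\alpha_3<0.3$ up to $2\times10^{16}$ GeV, since this is roughly where the two-loop expansion fails [2]. Appendix A converts this into an upper limit $\Theta_{\max}$, including two-loop SM effects. The results are in Table 2.

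| $K$ | $(n_i)$ | $N_{\rm mess}$ | $\Theta$ | $K\sum c_i$ | $\Theta_{\max}$ | $\alpha_3(2\times10^{16}\,{\rm GeV})$ |
|---|---|---|---|---|---|---|
| 5 | (2, 8) | 10 | 16.0 | 7 | 29 | 0.15 |
| 5 | (3, 8) | 11 | 19.5 | 6 | 24 | 0.22 |
| 3 | (2, 2, 2, 2, 2, 2, 5) | 17 | 40.8 | 10 | 59 | 0.12 |

**Table 2:** Next-to-leading-order estimates. The column $K\sum c_i$ indicates the size of the neglected terms in $\Theta$.

The ten-messenger model passes with a margin larger than the expected error, although its hidden couplings are fairly strong. The eleven-messenger model passes with a margin comparable to the error. The more weakly coupled model (4, 9) has $\Theta\simeq35$ and does not pass for these inputs.

### 3.3 Trinification

Much of $\Delta x$ comes from the first link, and this part shrinks with $K$. Let us embed the SM in $SU(3)_C\times SU(3)_L\times SU(3)_R$ and attach identical $K=3$ chains to the three factors. Products of trinified groups were used for a different purpose in Ref. [13].

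The hypercharge generator has ${\rm tr}\,Y^2=1/6$ on ${\bf 3}_L$ and $2/3$ on ${\bf 3}_R$. One triplet–antitriplet pair from each factor therefore contributes

$$
\left(\tfrac35\cdot2\cdot\left(\tfrac16+\tfrac23\right),\,1,\,1\right)=(1,1,1)
$$

to the three SM $\beta$ functions. This is the same as one ${\bf 5}+{\bf 5}^*$, so Eqs. (11)–(13) apply unchanged. Eq. (8) now gives $N_{\rm mess}=2\ell+3$ with $N^{\rm eff}_{\rm mess}<23/8$.

In the interior of a long chain the solution has the closed form

$$
c=\tfrac12,\qquad\gamma_Q=\sqrt3-2,\qquad\gamma_D=\gamma_P=\tfrac2{\sqrt3}-1. \tag{14}
$$

Each such site adds two messengers and 5.5 to $\Theta$. The last row of Table 2 shows that seventeen messengers pass with room to spare. These messengers have fractional electric charges, so their cosmological production must be avoided.

## Appendix A: Matching at the Higgsing scale

**Holomorphic matching.** Assign $R(D_i)=2$ and $R(Q_i)=R(\tilde Q_i)=1$, with $R=0$ for the other hidden fields. This symmetry is anomaly free on every hidden site, and the hidden fields do not contribute to its SM anomalies. Among the parameters only $m_S$ is charged, so $m_S$ cannot enter the low-energy holomorphic gauge coupling.

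Now consider a monomial

$$
\Lambda_0^{b_0f_0}\prod_i\Lambda_i^{b_if_i}\lambda_i^{a_i}\kappa_i^{q_i}(h_iX)^{p_i}(\det\Phi_i)^{e_i}.
$$

Treat the couplings as spurions. Invariance under separate phase rotations of $S_i$, $D_i$, $P_i$, $\Phi_i$ and $Q_i$ requires, in this order,

$$
q_i=0,\quad a_i=Kf_{i-1},\quad a_i=Kf_i,\quad a_i=K(e_i+f_{i-1}+f_i),\quad p_i=n_if_i. \tag{A.1}
$$

For $f_0=0$ the only solution is trivial, so no invariant is available to correct the one-loop result. For $f_0=1$ we obtain Eq. (10), up to a numerical constant.

An effective superpotential must have $R=2$. By the same counting it can depend only on $m_S(h_iX)^2/\kappa_i^2$. The $\det\Phi_i$ are therefore exact moduli of the supersymmetric theory.

**Fixing the $v_i$.** For $K=5$ we weakly gauge an $SU(2)\times SU(3)$ subgroup of the flavor group acting on the copies of $D_i$ and $P_i$. Each factor has five flavors with mass matrix $\lambda_i\Phi_i$. Writing $B=\det\Phi_i$, gaugino condensation gives a racetrack superpotential [14],

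$$
W=2(u_2B)^{1/2}+3(u_3B)^{1/3},\qquad u_N=\Lambda_N'^{\,3N-5}\lambda_i^5. \tag{A.2}
$$

It has a nondegenerate supersymmetric vacuum at $B=u_3^2/u_2^3$.

For $K=3$ we gauge the whole flavor $SU(3)$ and add the cubic term $\eta\det\Phi_i$. Then $W=\eta B+3(uB)^{1/3}$ with $u=\Lambda'^{\,6}\lambda_i^3$, and the vacuum is at $B^2=-u/\eta^3$.

In both cases $B$ is independent of $X$. The new couplings can be made arbitrarily weak at fixed $B$, so they need not disturb Eq. (8). For $F\ne0$, however, they must be large enough for the moduli masses to exceed the soft masses of the $\Phi_i$. We have not included them in Table 2, nor have we constructed the sector that generates $X$.

**Physical masses.** We match at one loop in dimensional reduction. Site $i$ supplies $K$ flavors of mass $\lambda_iv_i$ and $n_i$ flavors of mass $M$. It also supplies a massive adjoint vector multiplet, whose index is $-3K+K=-2K$.

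The vector mass terms are $\frac12\sum_iv_i^2(g_{i-1}A_{i-1}-g_iA_i)^2$. For $g_0\to0$ the product of the nonzero squared masses is $\prod_ig_i^2v_i^2$. Hence

$$
x_{\rm low}(\mu)=x_0(\mu)+\sum_i\left[x_i+K\log\frac\mu{\lambda_iv_i}+n_i\log\frac\mu M-2K\log\frac\mu{g_iv_i}\right]. \tag{A.3}
$$

Setting $\mu=m_V$ and using $g_i^2/\lambda_i^2=K/(x_iy_i)$ gives Eq. (12) and the expression for $\Theta$.

For finite $g_0$, the product of squared masses along each SM generator is multiplied by $\sum_{j\ge0}x_j/x_0\simeq x_{\rm low}/x_0$. This replaces $x_{\rm low}$ and $x_0$ in Eq. (A.3) by the combination $x-t(A)\log x$ of Eq. (1).

**Running of the color coupling.** In the rest of this appendix $x_1,x_2,x_3$ are the SM couplings. Starting from $\alpha_3(M_Z)=0.118$, SM running gives $x_3\simeq87$ at 10 TeV. MSSM running then gives $x_3\simeq100$ at $10^3$ TeV. The value $x_+$ just above the threshold obeys

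$$
x_+-3\log x_+=100-3\log100-\Theta.
$$

Above the threshold, the gauge anomalous dimensions of the MSSM fields subtract $16/x_3+4.5/x_2+1.1/x_1$ from the right-hand side of Eq. (1). The MSSM Yukawa couplings act in the opposite direction, and we drop them.

The SM couplings also shift the hidden fixed point. We treat them as slowly varying, so that each component of the first link obeys Eq. (5). By Eq. (6), $N^{\rm eff}_{\rm mess}$ then rises by at most $K\bar c_0/3$ at leading order, where $\bar c_0$ is the SM contribution averaged over the link. For $x_{1,2}\ge x_3$ this is at most $4/x_3$ when $K=5$, and $8/(3x_3)$ when $K=3$.

A conservative estimate is therefore

$$
\frac{d(x_3-3\log x_3)}{d\log\mu}=-\nu-\frac{26}{x_3},\qquad\nu=N^{\rm eff}_{\rm mess}-3.
$$

Its solution is

$$
\log\frac\mu{m_V}=\frac{x_+-x_3}\nu-\frac{26+3\nu}{\nu^2}\log\frac{\nu x_++26}{\nu x_3+26}. \tag{A.4}
$$

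Table 2 follows on setting the left-hand side to 23.7. The limit $\Theta_{\max}$ corresponds to $x_3=21$.

## Appendix B: Details on the conformal fixed point

**The exact equations.** The $\beta$ functions vanish when

$$
\gamma_{\Phi_i}+\gamma_{D_i}+\gamma_{P_i}=0,\qquad\gamma_{S_i}+\gamma_{Q_i}+\gamma_{\tilde Q_i}=0, \tag{B.1}
$$

$$
\frac K2\left(\gamma_{D_i}+\gamma_{P_{i+1}}\right)-\frac{n_i}2\left(\gamma_{Q_i}+\gamma_{\tilde Q_i}\right)=b_i. \tag{B.2}
$$

We used Eq. (B.1) to simplify Eq. (B.2), and $\gamma_{P_{\ell+1}}$ is absent.

Subject to these constraints, the superconformal $R$ charges $R_f=(2+\gamma_f)/3$ locally maximize [15]

$$
a=\sum_fd_f\left[3(R_f-1)^3-(R_f-1)\right],
$$

where $d_f$ counts components. We have

$$
\frac{\partial a}{\partial\gamma_f}=-\frac23d_f\,\varphi(\gamma_f),\qquad\varphi(\gamma)=\gamma-\frac{\gamma^2}2.
$$

Thus $a$ is strictly concave in the region where all $\gamma_f<1$. The constraints are linear, so there is at most one stationary point in this region, and it is a maximum.

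We introduce Lagrange multipliers $c_i,y_i,z_i$ for the gauge, $\lambda_i$ and $\kappa_i$ constraints, as in Ref. [16]. With $c_0=0$ and $\sigma_i=(n_i^2-1)/(Kn_i)$, stationarity requires

$$
\begin{aligned}
&\varphi(\gamma_{\Phi_i})=y_i-c_{i-1}-c_i,\qquad\varphi(\gamma_{D_i})=y_i-c_{i-1},\qquad\varphi(\gamma_{P_i})=y_i-c_i,\\
&\varphi(\gamma_{S_i})=z_i,\qquad\varphi(\gamma_{Q_i})=\varphi(\gamma_{\tilde Q_i})=\sigma_iz_i-c_i.
\end{aligned} \tag{B.3}
$$

We now solve these equations for the family (7), with $0\le c_i\le2/K\le2/3$. In this family $\sigma_i\ge1/2$ and $\sigma_\ell\ge8/5$.

**The messengers.** Put $\gamma_{Q_i}=\gamma_{\tilde Q_i}=-r_i$ and $\gamma_{S_i}=2r_i$. Eliminating $z_i$ gives

$$
c_i=(1+2\sigma_i)r_i-\left(2\sigma_i-\tfrac12\right)r_i^2. \tag{B.4}
$$

On $0\le r_i\le1/2$ the right-hand side increases from $0$ to $5/8+\sigma_i/2>2/3$. It therefore defines a continuous function $r_i(c_i)<1/2$, which obeys

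$$
\frac{c_i}{1+2\sigma_i}\le r_i\le\frac{c_i}{\sigma_i+5/4}. \tag{B.5}
$$

**The links.** The inverse of $\varphi$ is $\psi(u)=1-\sqrt{1-2u}$. It is increasing and satisfies $\psi(u)\ge u$. For a link between sites with multipliers $c'$ and $c$, Eq. (B.1) becomes

$$
\psi(y-c'-c)+\psi(y-c')+\psi(y-c)=0. \tag{B.6}
$$

At $y=\min(c',c)$ no argument is positive, so the left-hand side is $\le0$. At $y=2(c'+c)/3$ the arguments are at most $4/9$ and sum to zero, so it is $\ge0$. Hence there is a unique root $y(c',c)$ between these values.

Implicit differentiation shows that $\partial y/\partial c$ and $\partial y/\partial c'$ both lie in $(0,1)$. The function

$$
G(c',c)=\psi\left(y(c',c)-c'\right)
$$

therefore increases with $c$ and decreases with $c'$. In terms of it,

$$
\gamma_{D_i}=G(c_{i-1},c_i),\qquad\gamma_{P_{i+1}}=G(c_{i+1},c_i).
$$

Two special values follow from Eq. (B.3):

$$
G(c,c)=\sqrt{1+2c/3}-1,\qquad G(0,c)=2s\ \ \text{with}\ \ c=3s-\tfrac32s^2. \tag{B.7}
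$$

For the first link, $\gamma_{\Phi_1}=\gamma_{P_1}=-s$ and $\gamma_{D_1}=2s$, with $s$ evaluated at $c=c_1$.

**Existence for every $\ell$.** Eq. (B.2) now reads $E_i=0$, where

$$
E_i=\frac K2\left[G(c_{i-1},c_i)+G(c_{i+1},c_i)\right]+n_ir_i(c_i)-1.
$$

The second $G$ is omitted for $i=\ell$. We examine $E_i$ on two opposite faces of the cube $[0,2/K]^\ell$.

On the face $c_i=0$, each $G$ is at most $G(0,0)=0$. Hence $E_i\le-1$.

On the face $c_i=\bar c=2/K$, each $G$ is at least

$$
G(\bar c,\bar c)\ge\frac{\bar c}3\left(1-\frac{\bar c}6\right)\ge\frac{16}{27K}.
$$

Also, Eq. (B.5) and $\sigma_i<n_i/K$ give $n_ir_i>2n_i/(K+2n_i)$. This is at least $4/7$ for $i<\ell$, and at least $10/13$ for $i=\ell$. Therefore

$$
E_i>\tfrac{16}{27}+\tfrac47-1>0\quad(i<\ell),\qquad E_\ell>\tfrac8{27}+\tfrac{10}{13}-1>0.
$$

The Poincaré–Miranda theorem states that continuous functions $E_1,\dots,E_\ell$ on a cube have a common zero if each $E_i$ has opposite signs on the $i$th pair of faces. So there is a solution with $0<c_i<2/K$. All its $\gamma_f$ are below 1, so it is the unique one described above.

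The other multipliers are positive as well. We have $z_i=\varphi(2r_i)>0$ and $y_1=\varphi(2s)>0$, while $y_i\ge\min(c_{i-1},c_i)>0$ for $i\ge2$.

**Unitarity.** The range of $y$ and Eq. (B.5) show that every right-hand side in Eq. (B.3) is $O(1/K)$ and is at least $-2/K$. Hence

$$
\gamma_f\ge1-\sqrt{1+4/K}>-1.
$$

Every field has dimension above $1/2$, so any product of two or more has dimension above 1. The only elementary hidden singlets are $D_1$ and the $S_i$, and their anomalous dimensions are positive.

**The bound on $N^{\rm eff}_{\rm mess}$.** Eq. (5) gives $N^{\rm eff}_{\rm mess}=K-Ks/2$, and Eq. (B.7) gives $c_1\le3s$.

For $\ell\ge2$ we have $G(c_2,c_1)\le G(0,c_1)=2s$, and Eq. (B.5) gives $r_1\le12s/7$. Then $E_1=0$ implies

$$
1\le2Ks+(K-1)r_1<\tfrac{26}7Ks.
$$

For $\ell=1$ we have $r_1\le20s/19$, so

$$
1=Ks+(2K-1)r_1<\tfrac{59}{19}Ks<\tfrac{26}7Ks.
$$

In both cases $N^{\rm eff}_{\rm mess}<K-7/52<K-1/8$. This completes the proof of Eq. (8).

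**Perturbation theory.** Replacing $\varphi(\gamma)$ by $\gamma$ in Eq. (B.3) gives the one-loop anomalous dimensions, with $z_i=K\kappa_i^2/8\pi^2$. At large $K$ the solution is thus of Banks–Zaks type [17]. The linearized equation for $i<\ell$ is

$$
\frac K6\left(4c_i-c_{i-1}-c_{i+1}\right)+\frac{n_ic_i}{1+2\sigma_i}=b_i.
$$

For $i=\ell$ the bracket is $2c_\ell-c_{\ell-1}$. This system is diagonally dominant, so higher loops give relative corrections of order $1/K$ uniformly in $\ell$.

To check stability, write the constraints as $\sum_fq_{Af}\gamma_f={\rm const}$, with a minus sign for the gauge indices. At leading order the stability matrix is a positive diagonal matrix times the Gram matrix $\sum_fq_{Af}q_{Bf}/d_f$. The vectors $q_A$ are linearly independent, as one sees from their $S_i$, $Q_i$ and $D_i$ components in turn. All eigenvalues are therefore positive, and the fixed point is infrared stable.

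At two loops in dimensional reduction, the general formula [18] specializes to

$$
\gamma_f=\gamma_f^{(1)}-\frac{Y_f}2\left(\gamma^{(1)}_{f'}+\gamma^{(1)}_{f''}\right)-\frac12\sum_i\frac{K^2-1}{Kx_i}\left(\gamma_f^{(1)}+\frac{b_i}{x_i}\right).
$$

Here $f'$ and $f''$ are the other fields at the Yukawa vertex of $f$, and $Y_f$ is that vertex's contribution to $\gamma_f^{(1)}$. The sum runs over the sites under which $f$ is charged. Using Eq. (B.1), this reproduces Eq. (B.3) with

$$
c_i=\frac{K^2-1}{Kx_i}\left(1+\frac{b_i}{2x_i}\right),\qquad y_i=\frac{K\lambda_i^2}{8\pi^2}.
$$

Inverting the first relation gives the $x_i$ of Eq. (13).

**Checking Table 1.** With $d=\gamma_{D_i}$ and $p=\gamma_{P_i}$, the link equations are equivalent to

$$
c_i=2d+p+dp+\tfrac12p^2,\qquad c_{i-1}=2p+d+dp+\tfrac12d^2,\qquad y_i=c_{i-1}+\varphi(d).
$$

The entries can be verified by substitution into these relations and Eqs. (B.2) and (B.4). For the two models outside the family (7), the solutions are

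$$
(s,\,r_1,\,\gamma_{P_2},\,\gamma_{D_2},\,r_2)=
\begin{cases}
(0.288,\,0.476,\,0.243,\,0.189,\,0.191),&(n_i)=(2,8),\\
(0.188,\,0.267,\,0.102,\,0.251,\,0.172),&(n_i)=(3,8).
\end{cases}
$$

Both have $-1/2<\gamma_f<1$ for every field, so the uniqueness and unitarity arguments apply to them too.
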